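\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bB}{\mathcal{B}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Aut}{Aut}
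\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Stability conditions on Kodaira curves]{A short proof of the covering theorem for stability conditions on Kodaira curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karube showed that the distinguished component of the stability manifold of a reducible Kodaira curve covers a complement of root hyperplanes, and he determined the deck group. We give a short proof for all Kodaira types. It requires no construction of stability conditions on walls and no classification of stable objects.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stability conditions on a triangulated category form a complex manifold, on which the autoequivalences act \cite{Bri07}. For a K3 surface, Bridgeland \cite{Bri08} found a component that covers an explicit domain of central charges, with autoequivalences as its deck transformations. Karube \cite{Kar} obtained the same picture for the reducible fibers of elliptic surfaces. Integral curves of arithmetic genus one had been treated in \cite{Bri07,BK06}.

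Both \cite{Bri08} and \cite{Kar} proceed by finding out how skyscraper sheaves cease to be stable on a wall. The purpose of this paper is to prove Karube's theorem without that analysis. We describe the closed geometric chamber by bounds on the phases of coherent sheaves. Such bounds survive extensions, so crossing a wall becomes a computation with line bundles on $\bbP^1$.

\subsection{Result}
We work over $\bbC$. Let $\iota\colon C\hookrightarrow S$ be a reducible fiber of a relatively minimal elliptic surface $S\to B$, and write $C=\sum_{i=1}^n a_i\Theta_i$ with $\Theta_i$ integral. Thus $C$ has type $I_N$ or ${}_mI_N$ with $N\geq2$, or type $III$, $IV$, $I_N^*$, $II^*$, $III^*$ or $IV^*$.

Let $\dD^b(C)$ be the bounded derived category of $\Coh(C)$. Its Grothendieck group $G(C)$ carries the pairing $\langle E,F\rangle=-\chi(\iota_*E,\iota_*F)$. A \emph{root} is a class $\delta\in G(C)$ with $\langle\delta,\delta\rangle=-2$, and $V_0\subset G(C)\otimes\bbR$ is the plane of isotropic vectors. Put
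\[
\pP_0(C)=\{Z\in\Hom(G(C),\bbC)\mid Z|_{V_0}\text{ is injective and }Z(\delta)\neq0\text{ for all roots }\delta\}.
\]
Injectivity means that $\Ree Z$ and $\Imm Z$ are linearly independent on $V_0$. Let $\pP_0^+(C)$ be the component containing $Z_0=-\chi+\sqrt{-1}\sum_i\rk_i$, where $\rk_i$ is the length at the generic point of $\Theta_i$.

Let $\Stab(C)$ be the space of stability conditions on $\dD^b(C)$ with the support property, and let $\pi$ send a stability condition to its central charge. We denote by $\Stab^\dagger(C)$ the component containing $\sigma_0=(Z_0,\Coh(C))$. The autoequivalences that preserve this component and act trivially on $G(C)$ form a group $\Auteq_0^*(C)$. Finally, $\Pic^0_{\mathrm{tri}}(C)$ consists of the line bundles that are trivial on every $\Theta_i$, and $\Aut_{\mathrm{tri}}(C)$ of the automorphisms that act trivially on $G(C)$.

\begin{thm}[{Karube \cite[Theorem 1.1]{Kar}}]\label{thm:main}
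The image of $\Stab^\dagger(C)$ under $\pi$ is the open set $\pP_0^+(C)$, and
\[
\pi\colon\Stab^\dagger(C)\to\pP_0^+(C)
\]
is a Galois covering with deck group $\Auteq_0^*(C)/(\Pic^0_{\mathrm{tri}}(C)\rtimes\Aut_{\mathrm{tri}}(C))$.
\end{thm}

Our proof is built on the set
\[
\kK=\{(Z,\pP)\in\Stab(C)\mid Z(\oO_x)=-1,\ \Coh(C)\subset\pP([0,1])\}.
\]
It has three steps.
\begin{enumerate}
\item A stability condition near $\kK$ is determined by its central charge. This identifies $\kK$ with the closure of the set of slope stability conditions (Proposition \ref{prop:K}).
\item If $\sigma\in\kK$ and $Z(\oO_{\Theta_i})$ is real, then $\sigma$ also lies in the translate of $\kK$ by a twist along $\Theta_i$ (Proposition \ref{prop:reflect}). This holds however many walls pass through $\sigma$.
\item A count of finitely many roots shows that, up to the action of $\bbC$, the translates of $\kK$ fill $\Stab^\dagger(C)$ (Proposition \ref{prop:tile}).
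\end{enumerate}
The image, the covering property and the deck group are then deduced in Section \ref{sec:cov}.

\subsection{Relation to existing work}
The closest work is \cite{Kar}, which contains the only earlier proof of Theorem \ref{thm:main} that we know. We keep two of its ideas. One is to move a chamber by spherical twists of $S$ restricted to $C$. These restricted twists are due to Karube and, independently and more generally, to Arai \cite{Ara}. The other is to derive the covering property from the bound $\langle E,E\rangle\geq-2$ for stable objects, as is done for K3 surfaces in \cite{Bri08,Bay19}. Related descriptions of stability manifolds by chambers appear in \cite{Bri09,Tod09,Ike,Rot}. Lemma \ref{lem:unique} is a variant of \cite[Lemma 6.4]{Bri07}, and Woolf \cite[Section 5]{Woo12} used tilting to compare nearby and limiting hearts. The count in step (3) adapts the usual induction on inversions in a Weyl group.

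Steps (1)--(3) make the following parts of \cite[Sections 4--6]{Kar} unnecessary: the characterization of slope stability by skyscraper sheaves, the construction of hearts on the walls, the Harder--Narasimhan and support properties of those hearts, the classification of their stable objects of phase one, and the wall-and-chamber theorem with its generic paths. The comparison of kernels in \cite[Section 3]{Kar} is replaced by the vanishing of one morphism of sheaves.

No result of \cite{Kar} or \cite{Ara} is used. The general results that we quote are stated where they are needed. We do not assume that $\omega_S|_C$ is trivial, since this fails for multiple fibers.

\section{Preliminaries}

\subsection{Stability conditions}
Our reference is \cite{Bri07}. For $\sigma=(Z_\sigma,\pP_\sigma)$, let $\phi_\sigma^\pm(E)$ be the extreme Harder--Narasimhan (HN) phases of an object $E\neq0$, and let $m_\sigma(E)$ be its mass. The objects with all phases in an interval $I$ form an extension-closed category $\pP_\sigma(I)$. Each $\pP_\sigma((a,a+1])$ is the heart of a bounded t-structure, and together with $Z_\sigma$ it determines $\sigma$. The topology on $\Stab(C)$ comes from the generalized metric
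\[
d(\sigma,\tau)=\sup_{E\neq0}\max\Bigl\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|,\ \Bigl|\log\frac{m_\sigma(E)}{m_\tau(E)}\Bigr|\Bigr\}.
\]
In particular, semistability of a given object is a closed condition.

Autoequivalences, always exact and $\bbC$-linear, act isometrically by $\Phi\sigma=(Z_\sigma\circ\Phi^{-1},\Phi\pP_\sigma)$. A number $\lambda\in\bbC$ acts by multiplying the central charge by $e^{\sqrt{-1}\pi\lambda}$ and adding $\Ree\lambda$ to the phases. The two actions commute, and even integers act as even shifts.

Fix a Euclidean norm on $G(C)\otimes\bbR$, and give central charges the operator norm. The support property of $\sigma$ says that for some $\varepsilon>0$,
\begin{equation}\label{eq:supp}
|Z_\sigma(E)|\geq\varepsilon\|E\|\quad\text{for all $\sigma$-semistable }E.
\end{equation}
It ensures that semistable objects have finite Jordan--H\"older filtrations. Summing over HN factors gives $m_\sigma(E)\geq\varepsilon\|E\|$ for every $E$. Hence
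\begin{equation}\label{eq:local}
|Z_\tau(E)|\geq e^{-1}\varepsilon\|E\|\quad\text{if $d(\sigma,\tau)\leq1$ and $E$ is $\tau$-semistable.}
\end{equation}

\begin{thm}[{\cite{Bri07}, \cite[Appendix A]{BMS16}, \cite[Theorem 1.2]{Bay19}}]\label{thm:def}
The map $\pi\colon\Stab(C)\to\Hom(G(C),\bbC)$ is a local homeomorphism. If $\sigma$ satisfies \eqref{eq:supp}, then $\pi$ has a continuous section through $\sigma$ over the open ball with center $Z_\sigma$ and radius $\varepsilon$.
\end{thm}

This is the deformation theorem for the quadratic form $|Z_\sigma(v)|^2-\varepsilon^2\|v\|^2$, which is negative definite on the kernel of every charge in that ball.

\begin{lem}\label{lem:unique}
For each $Z$ there is at most one stability condition $(Z,\pP)$ such that $\Coh(C)\subset\pP((-\frac12,\frac32])$.
\end{lem}
\begin{proof}
Put $\bB=\pP((\frac12,\frac32])$. The heart $\Coh(C)$ lies in the extension closure of $\bB$ and $\bB[-1]$. In this situation \cite[Lemma 1.1.2]{Pol07} says that
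\[
\tT=\Coh(C)\cap\bB,\qquad\fF=\Coh(C)\cap\bB[-1]
\]
form a torsion pair in $\Coh(C)$, and that $\bB$ is the extension closure of $\fF[1]$ and $\tT$.

Nonzero objects of $\fF$ have charge in $A=\{re^{\sqrt{-1}\pi\phi}\mid r>0,\ -\frac12<\phi\leq\frac12\}$. Those of $\tT$ have charge in the disjoint set $-A$. Since $\fF$ is closed under subobjects, a sheaf lies in $\fF$ exactly when all its nonzero subsheaves have charge in $A$. So $Z$ determines $\fF$, hence $\tT={}^\perp\fF$, hence $\bB$.
\end{proof}

\subsection{Sheaves and roots}
After compactifying and resolving away from $C$, we may assume that $S$ and $B$ are smooth and projective. The fiber $C$ is connected, and $\Theta_i\cong\bbP^1$, $\Theta_i^2=-2$ and $\omega_S|_{\Theta_i}\cong\oO_{\Theta_i}$ \cite[V.7]{BHPV}.

We call the skyscraper sheaves $\oO_x$ and the sheaves $L_{i,k}=\oO_{\Theta_i}(k-1)$, $k\in\bbZ$, \emph{elementary}. The ideal $\prod_iI_{\Theta_i}^{a_i}$ vanishes on $C$, so every coherent sheaf is filtered by sheaves on the curves $\Theta_i$. Therefore $\Coh(C)$ is the extension closure of the elementary sheaves. It follows that $p=[\oO_x]$ and the classes $\alpha_i=[L_{i,0}]$ form a basis of $G(C)$, with dual basis $\chi,\rk_1,\dots,\rk_n$. We have $[L_{i,k}]=\alpha_i+kp$.

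By Riemann--Roch, $p$ pairs to zero with every class and $\langle\alpha_i,\alpha_j\rangle=\Theta_i\cdot\Theta_j$. So the pairing is symmetric and even. By Zariski's lemma \cite[III.8.2]{BHPV} it is negative semidefinite, and
\[
V_0=\bbR p\oplus\bbR f,\qquad f=\textstyle\sum_ia_i\alpha_i.
\]

Every root $\delta$ is \emph{positive} (all $\rk_i\delta\geq0$) or \emph{negative} (all $\rk_i\delta\leq0$). Otherwise $\delta=u-v+kp$, where $u,v\neq0$ are nonnegative combinations of disjoint sets of the $\alpha_i$. Then $u,v\notin V_0$ and $\langle u,v\rangle\geq0$, which gives $\langle\delta,\delta\rangle\leq-4$.

The reflections $s_i(v)=v+\langle v,\alpha_i\rangle\alpha_i$ generate a group $W$ of isometries fixing $p$ and $f$. It acts on $\bigoplus_i\bbZ\alpha_i$ as the affine Weyl group. We need two facts.
\begin{itemize}
\item[(W1)] The reflection $s_i$ reverses the sign of the roots $\pm\alpha_i+kp$ and of no others. Indeed, it leaves $\rk_j$ unchanged for $j\neq i$.
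\item[(W2)] If $w\in W$ and all $w\alpha_i$ are positive, then $w=1$ \cite[Theorem 5.4]{Hum90}.
\end{itemize}

The next lemma is well known. We recall why it applies to nonreduced curves.

\begin{lem}\label{lem:standard}
An autoequivalence $\Phi$ of $\dD^b(C)$ with $\Phi(\Coh(C))=\Coh(C)$ is isomorphic to $g_*(-\otimes\lL)$ for some $g\in\Aut(C)$ and $\lL\in\Pic(C)$.
\end{lem}
\begin{proof}
Every autoequivalence of the category of quasi-coherent sheaves on a quasi-separated scheme has this form, by the Gabriel--Rosenberg theorem as proved in \cite{Bra18}. Apply this to the ind-completion of $\Phi|_{\Coh(C)}$. We may then assume that $\Phi$ is isomorphic to the identity on $\Coh(C)$.

By \cite[Proposition 2.16]{Orl97}, an autoequivalence that is isomorphic to the identity on the full subcategory formed by an ample sequence $(P_m)$ is isomorphic to the identity. Ampleness means that, for each sheaf $E$ and $m\ll0$, the map $\Hom(P_m,E)\otimes P_m\to E$ is onto and $\Ext^{>0}(P_m,E)=\Hom(E,P_m)=0$. The powers of an ample line bundle have these properties, by Serre's theorems and duality on the Gorenstein curve $C$.
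\end{proof}

\section{Spherical twists along the components of $C$}

The sheaf $L=L_{i,k}$ is spherical on $S$. By \cite{ST01}, the kernel
\[
P=\mathrm{Cone}(L^\vee\boxtimes L\to\oO_\Delta)\in\dD^b(S\times S)
\]
defines an autoequivalence $T$ of $\dD^b(S)$, with $T(L)\cong L[-1]$ and exact triangles
\begin{equation}\label{eq:twist}
\mathbf{R}\!\Hom_S(L,E)\otimes L\to E\to T(E).
\end{equation}
To restrict $T$ to $C$ we use base change for integral functors.

\begin{thm}[{\cite[Proposition 2.15]{HLS09}}]\label{thm:fiber}
Suppose that the kernel of an autoequivalence $T$ of $\dD^b(S)$ is pushed forward from $\dD^b(S\times_BS)$. Then the derived restriction of this relative kernel to $C\times C$ defines an autoequivalence $H$ of $\dD^b(C)$, and $\iota_*H\cong T\iota_*$.
\end{thm}

The hypothesis of finite homological dimension made in \cite{HLS09} is automatic here, because $S$ is smooth.

\begin{prop}\label{prop:twist}
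For all $i$ and $k$ there is an autoequivalence $\Phi_{i,k}$ of $\dD^b(C)$ that acts on $G(C)$ as $s_i$ and maps $\Coh(C)$ into the extension closure of
\[
\Coh(C),\qquad L_{i,k}[-1],\qquad L_{i,k-1}[1].
\]
\end{prop}
\begin{proof}
We drop the index $i$ from $\Theta_i$ and $L_{i,k}$. Since $L_k^\vee[1]$ is a line bundle on $\Theta$, the kernel $P$ is a sheaf, and it fits into
\[
0\to\oO_\Delta\to P\to M\to0
\]
with $M$ a line bundle on $\Theta\times\Theta$. A local equation of $S\times_BS$ kills both $\oO_\Delta$ and $M$, so it acts on $P$ through a locally defined map $M\to\oO_\Delta$. This map is zero, because $\oO_\Delta$ has no nonzero subsheaf supported on a curve. Thus $P$ is a sheaf on $S\times_BS$, and Theorem \ref{thm:fiber} provides $H$. Define
\[
\Phi_{i,k}=H\circ(-\otimes\oO_S(-k\Theta)|_C).
\]

The functions $\chi$ and $\rk_j$ are additive on complexes on $S$ supported in $C$. So \eqref{eq:twist} shows that $H$ acts on $G(C)$ by $v\mapsto v+\langle v,\alpha_i\rangle(\alpha_i+kp)$. The tensor product acts by $v\mapsto v-k\langle v,\alpha_i\rangle p$. The composite is $s_i$.

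Tensoring preserves $\Coh(C)$, so it remains to show that $H(E)$ lies in the stated extension closure for each elementary sheaf $E$. Since $\iota_*$ is exact and fully faithful on sheaves, we can recognize a shifted sheaf from its pushforward to $S$. Serre duality gives $\Ext^2_S(L_k,E)\cong\Hom(E,L_k)^*$.

If $E$ is not supported in $\Theta$, there are no nonzero maps between $E$ and $L_k$ in either direction. Then $\mathbf{R}\!\Hom_S(L_k,E)$ is concentrated in degree $1$, and $H(E)$ is a sheaf by \eqref{eq:twist}.

Next, $\Hom(L_k,L_{k+1})=\bbC^2$, $\Ext_S^2(L_k,L_{k+1})=0$ and $\langle L_k,L_{k+1}\rangle=-2$, so $\Ext^1_S(L_k,L_{k+1})=0$. The evaluation map $L_k^{\oplus2}\to L_{k+1}$ is onto with kernel $L_{k-1}$. Hence
\[
H(L_{k+1})\cong L_{k-1}[1],\qquad H(L_k)\cong L_k[-1].
\]
On $\Theta\cong\bbP^1$ we have, for $x\in\Theta$ and $m\geq0$, the exact sequences
\begin{gather*}
0\to L_k\to L_{k+1}\to\oO_x\to0,\qquad
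0\to L_k^{\oplus m}\to L_{k+1}^{\oplus(m+1)}\to L_{k+1+m}\to0,\\
0\to L_{k-m}\to L_k^{\oplus(m+1)}\to L_{k+1}^{\oplus m}\to0.
\end{gather*}
So every elementary sheaf supported in $\Theta$ lies in the extension closure of $L_{k+1}$, $L_k[1]$, $L_{k+1}[-1]$ and $L_k$. The functor $H$ sends these to $L_{k-1}[1]$, $L_k$, $L_{k-1}$ and $L_k[-1]$, respectively.
\end{proof}

\section{Stability conditions on $C$}

Let $\nN=\{\sigma\in\Stab(C)\mid Z_\sigma(p)=-1\}$, and put $z_i(\sigma)=Z_\sigma(\alpha_i)$. By Theorem \ref{thm:def}, the map $z=(z_1,\dots,z_n)\colon\nN\to\bbC^n$ is a local homeomorphism. On $\nN$ we have $Z(L_{i,k})=z_i-k$.

\subsection{Slope stability}
Let $\bbH$ be the open upper half plane.

\begin{lem}\label{lem:slope}
For $(z_i)\in\bbH^n$, the charge $Z=-\chi+\sum_iz_i\rk_i$ and the heart $\Coh(C)$ define a point of $\nN$. Elementary sheaves are stable for it, and every stable object $E$ satisfies $\langle E,E\rangle\geq-2$.
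\end{lem}
\begin{proof}
Clearly $Z$ is a stability function on $\Coh(C)$. By \cite[Proposition 2.4]{Bri07}, HN filtrations exist if there is no infinite chain of quotients with strictly decreasing phases, and none of subobjects with strictly increasing phases. The first is excluded because $\Coh(C)$ is noetherian. In a descending chain of subsheaves the ranks are eventually constant. From then on $\chi$ cannot increase, so neither can the phase.

Every sheaf $E$ satisfies $0\leq\rk_iE\leq|Z(E)|/\Imm z_i$ and $\chi(E)=\sum_iz_i\rk_iE-Z(E)$. This gives the support property. Skyscraper sheaves are simple objects of $\Coh(C)$. The proper nonzero subsheaves of $L_{i,k}$ are isomorphic to $L_{i,l}$ with $l<k$, and these have smaller phase.

Let $E$ be a stable sheaf. Tensoring by $\omega_S|_C$ preserves $\Coh(C)$ and acts trivially on $G(C)$, so $E\otimes\omega_S|_C$ is stable of the same phase. Thus $\Hom(E,E)$ and $\Ext^2_S(E,E)\cong\Hom(E,E\otimes\omega_S|_C)^*$ have dimension at most one, and $\langle E,E\rangle\geq-2$.
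\end{proof}

Let $V(C)\subset\nN$ be the set of these stability conditions.

\subsection{The closure of $V(C)$}
Recall that $\kK=\{\sigma\in\nN\mid\Coh(C)\subset\pP_\sigma([0,1])\}$. This set is closed and contains $V(C)$. Consider its open neighborhood
\[
\Omega=\{\sigma\in\nN\mid d(\sigma,\kK)<\tfrac12\}.
\]

\begin{prop}\label{prop:K}
The map $z\colon\Omega\to\bbC^n$ is an open embedding, and
\[
\overline{V(C)}=\kK=\{\sigma\in\Omega\mid\Imm z_i(\sigma)\geq0\text{ for all }i\}.
\]
Moreover $\kK\subset\Stab^\dagger(C)$, and elementary sheaves are semistable at every point of $\kK$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:unique}, the local homeomorphism $z$ is injective on $\Omega$. Hence it is an open embedding, and $V(C)=\Omega\cap z^{-1}(\bbH^n)$ is homeomorphic to $\bbH^n$. In the displayed formula, each set is clearly contained in the next. Since $z(\Omega)$ is open, every point of the last set is a limit of points of $\Omega\cap z^{-1}(\bbH^n)=V(C)$. So the three sets coincide. The remaining claims hold because $V(C)$ is connected and semistability is a closed condition.
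\end{proof}

Let $\Gamma$ be the group of all autoequivalences that preserve $\Stab^\dagger(C)$ and act on $G(C)$ by an element of $W$. It contains the even shifts and preserves $\nN$.

\begin{prop}\label{prop:reflect}
If $\sigma\in\kK$ and $z_i(\sigma)\in\bbR$, then $\sigma\in\Psi\kK$ for some $\Psi\in\Gamma$ that acts on $G(C)$ as $s_i$.
\end{prop}
\begin{proof}
Each $L_{i,l}$ is $\sigma$-semistable with phase in $[0,1]$, and its charge $z_i(\sigma)-l$ is real and nonzero. Take $k=\lceil z_i(\sigma)\rceil$. Then $L_{i,k}$ has phase $1$ and $L_{i,k-1}$ has phase $0$. So $\pP_\sigma([0,1])$ contains $L_{i,k}[-1]$ and $L_{i,k-1}[1]$, as well as $\Coh(C)$. By Proposition \ref{prop:twist} it contains $\Psi(\Coh(C))$, where $\Psi=\Phi_{i,k}$. This says that $\Psi^{-1}\sigma\in\kK$. Both $\sigma$ and $\Psi^{-1}\sigma$ lie in $\Stab^\dagger(C)$, so $\Psi\in\Gamma$.
\end{proof}

\section{The component $\Stab^\dagger(C)$}

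\subsection{The translates of $\kK$}

\begin{prop}\label{prop:tile}
We have $\Stab^\dagger(C)=\bbC\cdot\Gamma\kK$ and $\Stab^\dagger(C)\cap\nN=\Gamma\kK$.
\end{prop}
\begin{proof}
Put $Y=\bbC\cdot\Gamma\kK\subset\Stab^\dagger(C)$. Only even integers move a point of $\nN$ into $\nN$, so $Y\cap\nN=\Gamma\kK$. It suffices to show that every $\sigma\in\overline Y$ is an interior point of $Y$.

At each point of $Y$ some semistable object has class $p$. By \eqref{eq:local} we get $Z_\sigma(p)\neq0$, so we may assume $\sigma\in\nN$. Choose an open neighborhood $U$ of $\sigma$ in $\nN$, of diameter less than $\frac12$, that $z$ maps homeomorphically onto a convex set. Then $\bbC\cdot U$ is a neighborhood of $\sigma$ in $\Stab(C)$. Hence $U$ meets $\Gamma\kK$, and it is enough to prove $U\subset\Gamma\kK$.

Fix $\tau\in U$. Let $F$ be the set of roots $\delta$ such that
\begin{itemize}
\item $\Imm Z_\tau(\delta)<0$, and
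\item for some $\rho\in U$, there is a $\rho$-semistable object of class $\delta$ and $|Z_\rho(\delta)|\leq1$.
\end{itemize}
By \eqref{eq:local}, $F$ is finite. Among the $\Phi\in\Gamma$ for which $\Phi\kK$ meets $U$, choose one that minimizes
\[
\nu(\Phi)=\#\{\delta\in F\mid\Phi^{-1}\delta\text{ is positive}\}.
\]
We claim that $\tau\in\Phi\kK$. Applying $\Phi^{-1}$ to $U$, $\tau$ and $F$, we may assume $\Phi=\mathrm{id}$. Then $U\subset\Omega$, so $U\cap\kK$ is the nonempty subset of $U$ defined by the inequalities $\Imm z_j\geq0$ (Proposition \ref{prop:K}).

Suppose $\tau\notin\kK$. Follow the segment in $U$ from a point of $U\cap\kK$ to $\tau$, and let $\rho$ be its last point in $\kK$. For some $i$ we have
\[
\Imm z_i(\rho)=0>\Imm z_i(\tau).
\]
By Proposition \ref{prop:reflect}, $\rho\in\Psi\kK$ for some $\Psi\in\Gamma$ acting as $s_i$. The set $F$ contains no root of the form $-\alpha_i+lp$, because $\Imm z_i(\tau)<0$. It does contain $\alpha_i+kp$ for $k=\lceil z_i(\rho)\rceil$, because $L_{i,k}$ is $\rho$-semistable. So (W1) gives $\nu(\Psi)<\nu(\mathrm{id})$, contradicting minimality.
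\end{proof}

\subsection{The covering and its deck group}\label{sec:cov}

\begin{lem}\label{lem:image}
We have $\pi(\Stab^\dagger(C))\subset\pP_0^+(C)$.
\end{lem}
\begin{proof}
The image is connected and contains $Z_0$, and $\pP_0(C)$ is invariant under $W$ and $\bbC^*$. By Proposition \ref{prop:tile}, it suffices to prove $\pi(\kK)\subset\pP_0(C)$.

The function $\Imm Z(f)=\sum_ia_i\Imm z_i$ is a $\Gamma$-invariant open map $\nN\to\bbR$. It is nonnegative on $\Gamma\kK$, which is open in $\nN$ by Proposition \ref{prop:tile}. So it is positive there. As $Z(p)=-1$, the restriction $Z|_{V_0}$ is injective.

Suppose that $Z_\sigma(\delta)=0$ for some $\sigma\in\kK$ and some root $\delta$, which we may take positive. Choose such a pair with $\sum_j\rk_j\delta$ minimal. Since $-2=\sum_j(\rk_j\delta)\langle\delta,\alpha_j\rangle$, there is an $i$ with $\rk_i\delta>0$ and $\langle\delta,\alpha_i\rangle<0$. The sum $0=\sum_j(\rk_j\delta)\Imm z_j(\sigma)$ has nonnegative terms, so $z_i(\sigma)$ is real. Also $\delta$ is not of the form $\alpha_i+kp$, because $L_{i,k}$ is $\sigma$-semistable. By (W1), $s_i\delta$ is a positive root, and its total rank is smaller. It is killed by $Z_\sigma\circ s_i$, which is the charge of a point of $\kK$ by Proposition \ref{prop:reflect}. This contradicts minimality.
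\end{proof}

\begin{prop}\label{prop:cov}
The set $\pP_0^+(C)$ is open, and $\pi\colon\Stab^\dagger(C)\to\pP_0^+(C)$ is a surjective covering map.
\end{prop}
\begin{proof}
Let $Z\in\pP_0(C)$ and $R=\{v\in G(C)\setminus\{0\}\mid\langle v,v\rangle\geq-2\}$. An element of $R$ is a root or lies in $V_0$, so $Z$ has no zero on $R$. The quadratic form $|Z(v)|^2-\langle v,v\rangle$ is positive definite, so $\|v\|^2\leq c\,(|Z(v)|^2+2)$ on $R$ for some $c>0$. Thus only finitely many $v\in R$ have $|Z(v)|\leq1$, and the others satisfy $\|v\|^2\leq3c\,|Z(v)|^2$. Hence there is $\varepsilon>0$ with $|Z(v)|\geq3\varepsilon\|v\|$ on $R$. On the open ball $D$ with center $Z$ and radius $\varepsilon$ we obtain
\begin{equation}\label{eq:ball}
|Z'(v)|\geq2\varepsilon\|v\|\qquad(Z'\in D,\ v\in R).
\end{equation}
Injectivity on $V_0$ is an open condition, so $D\subset\pP_0(C)$ for small $\varepsilon$. Thus $\pP_0(C)$ and its components are open.

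We claim that every $\sigma\in\Stab^\dagger(C)$ over $D$ lies on a continuous section of $\pi$ over $D$. First let $\sigma\in\bbC\cdot\Gamma V(C)$. By Lemma \ref{lem:slope}, the classes of $\sigma$-stable objects lie in $R$. Summing \eqref{eq:ball} over Jordan--H\"older factors gives \eqref{eq:supp} with constant $2\varepsilon$. Theorem \ref{thm:def} provides a section over the ball of radius $2\varepsilon$ about $Z_\sigma$, and this ball contains $D$.

For general $\sigma$, take a connected open neighborhood that $\pi$ embeds in $D$. By Propositions \ref{prop:K} and \ref{prop:tile}, it contains a point of $\bbC\cdot\Gamma V(C)$. Since $\Stab(C)$ is Hausdorff, two sections over a connected set that agree at one point agree everywhere. So the section through that point also passes through $\sigma$, and the claim follows.

The images of the sections over $D$ are open, and any two are equal or disjoint. So $D$ is evenly covered, a priori possibly with no sheets. The number of sheets is locally constant on the connected set $\pP_0^+(C)$, and it is nonzero at $Z_0$. Hence $\pi$ is onto.
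\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:image} and Proposition \ref{prop:cov}, it remains to study the action of $\Auteq_0^*(C)$ by deck transformations.

Let $\sigma\in\Stab^\dagger(C)$ have charge $Z_0$. By Proposition \ref{prop:tile}, $\sigma=\Phi\tau$ with $\tau\in\kK$ and $\Phi\in\Gamma$. If $\Phi$ acts as $w\in W$, then $Z_\tau=Z_0\circ w$, so
\[
\textstyle\sum_j\rk_j(w\alpha_i)=\Imm z_i(\tau)\geq0\quad\text{for all }i.
\]
Thus every $w\alpha_i$ is positive, and $w=1$ by (W2). So $\Phi\in\Auteq_0^*(C)$, and $\tau=\sigma_0$ by Proposition \ref{prop:K}. This shows that $\Auteq_0^*(C)$ acts transitively on the fiber over $Z_0$. A deck transformation of a connected covering is determined by its value at one point. Therefore the covering is Galois, and $\Auteq_0^*(C)$ maps onto the deck group.

The kernel is the stabilizer of $\sigma_0$. It consists of the autoequivalences that preserve $\Coh(C)$ and act trivially on $G(C)$. By Lemma \ref{lem:standard}, those that preserve $\Coh(C)$ are the functors $g_*(-\otimes\lL)$. Such a functor fixes $p$ and sends $\alpha_i$ to $\alpha_j+\deg(\lL|_{\Theta_i})\,p$, where $\Theta_j=g(\Theta_i)$. It acts trivially on $G(C)$ exactly when $\lL\in\Pic^0_{\mathrm{tri}}(C)$ and $g\in\Aut_{\mathrm{tri}}(C)$.
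\end{proof}

\end{document}
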